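# Exact summation of the finite-size expansion of the non-isotropic Ising lattice with Brascamp–Kunz boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-size series for the critical free energy of the non-isotropic Ising lattice with Brascamp–Kunz boundary conditions is shown to diverge, and is summed exactly for every lattice size. The growth of its coefficients and its best attainable accuracy are determined. The summation is extended to all doubly periodic planar ferromagnets on the torus.

## I. Introduction

Conformal invariance fixes the leading finite-size correction to the free energy of a critical two-dimensional system [1, 2]. For the Ising lattice the further corrections are also known. Ivashkevich, Izmailian and Hu [3] expressed them on the torus through Kronecker's double series. Their method was applied to the $\mathcal M\times2\mathcal N$ cylinder with Brascamp–Kunz boundary conditions [4] in the isotropic case [5], and by Lyberg [6] in the non-isotropic case (see also [7]). At fixed aspect ratio one finds

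$$F\sim F_0+\sum_{p=1}^\infty F_p, \tag{1}$$

where $F_0$ contains the bulk, surface and conformal terms, and $F_p$ has degree $-2p$ in the linear size.

These are asymptotic results, and they do not say how $F$ is to be recovered from the series. Izmailian, Kenna and Papoyan [8] calculated the isotropic coefficients up to $p=22$ and gave their large-order behavior for the infinite strip and cylinder. They observed numerically that the ratio of $F_p$ to the corresponding strip or cylinder coefficient tends to 1, except at the aspect ratio $(\mathcal M+1)/2\mathcal N=1/2$, where it tends to 0.

In this paper the following will be proved.

*(i)* For all $\mathcal M,\mathcal N\ge1$ and all critical couplings, (1) becomes an identity when the series is replaced by its median Borel sum and one elementary, exponentially small term is included in $F_0$. This is equation (23).

*(ii)* The series diverges for every aspect ratio and anisotropy. Its coefficients grow as in (28), with a single exception (30). This proves the observation of [8] and extends it to unequal couplings.

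*(iii)* Optimal truncation leaves an exponentially small error (32), whose exponent is sharp.

*(iv)* The exact summation holds for each of the three nonzero determinants of any critical doubly periodic planar ferromagnet on the torus. This is equation (35).

Three ingredients are borrowed: the reading of a steepest-descent integral as a Borel sum [9], Kenyon's rational parametrization of critical lattices [10], and the reduction of Fourier coefficients to integrals on the spectral curve [11]. Borel singularities of a different quantity, a one-point function of the critical Ising chain, were studied by Liu [12].

The lattice has $\mathcal M$ rows of $2\mathcal N$ spins and is periodic in the horizontal direction. It lies between a fixed row of positive spins and a fixed row of alternating spins. The dimensionless couplings are $K_1>0$ (horizontal) and $K_2>0$ (vertical), and there is no magnetic field. The partition function is [4, 13, 14]

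$$Z=2^{2\mathcal{MN}}\prod_{j=1}^{\mathcal N}\prod_{k=1}^{\mathcal M}\big(\cosh2K_1\cosh2K_2-\sinh2K_1\cos\theta_j-\sinh2K_2\cos\varphi_k\big), \tag{2}$$

where $\theta_j=(2j-1)\pi/2\mathcal N$ and $\varphi_k=k\pi/(\mathcal M+1)$. Only the critical curve will be considered, with the notation

$$v=\sinh2K_1=\frac1{\sinh2K_2},\qquad a=2\mathcal N,\qquad b=2(\mathcal M+1). \tag{3}$$

## II. The free energy

On the critical curve the factors in (2) are values of

$$P(\theta,\varphi)=v(1-\cos\theta)+\frac{1-\cos\varphi}{v}=\frac{\cosh\gamma-\cos\varphi}{v},\qquad \sinh\frac\gamma2=v\Big|\sin\frac\theta2\Big|. \tag{4}$$

Each of them occurs four times in

$$D=\sum_{j=1}^{a}\sum_{k=0}^{b-1}\log P(\theta_j,\varphi_k). \tag{5}$$

The remaining terms have $k=0$ or $k=b/2$. They are summed with $\prod_{j=1}^a(2\cosh\omega-2\cos\theta_j)=4\cosh^2(a\omega/2)$, at $\omega=0$ and $\omega=4K_2$. Thus $F=-\log Z$ is

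$$F=-\frac{ab}2\log2-\frac D4+af_s+\frac12\log2+\frac12\log\big(1+e^{-4aK_2}\big), \tag{6}$$

where $f_s=K_2+\frac12\log2v$.

Define the Fourier coefficients

$$\ell(x,y)=\frac1{4\pi^2}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}e^{i(x\theta+y\varphi)}\log P\,d\theta\,d\varphi, \tag{7}$$

which are even in $x$ and in $y$. By (4), $\log P=\gamma-\log2v-\sum_{y\ne0}e^{iy\varphi-|y|\gamma}/|y|$. Hence

$$\ell(x,y)=-\frac1{\pi y}\operatorname{Re}\int_0^\pi e^{ix\theta-y\gamma}\,d\theta\qquad(y\ge1). \tag{8}$$

The functions $\gamma$ and $e^{-y\gamma}$ are Lipschitz in $\theta$, so their Fourier series converge absolutely. Summing (5) first over $k$ and then over $j$ gives

$$D=ab\sum_{n\in\mathbf Z}\sum_{m\in\mathbf Z}(-1)^m\ell(ma,nb), \tag{9}$$

with the sum over $m$ taken first.

For $(x,y)\neq(0,0)$ define $r$, $\psi$ and $\varepsilon$ by

$$vy+ix=re^{i\psi},\qquad \ell(x,y)=-\frac v{\pi r^2}\big(1+\varepsilon(x,y)\big). \tag{10}$$

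A prime on a sum will exclude $m=n=0$. Using $\sum_m(-1)^m/(m^2+c^2)=\pi/(c\sinh\pi c)$ one obtains

$$-\frac{vab}\pi{\sum}'\frac{(-1)^m}{m^2a^2+v^2n^2b^2}=\frac{\pi vb}{6a}+4\sum_{j=0}^\infty\log\big(1-e^{-(2j+1)\pi vb/a}\big)=2\log\frac{\vartheta_4}\eta, \tag{11}$$

where the argument of $\vartheta_4$ and $\eta$ is $ivb/a$. Therefore

$$F=F_0+\frac{vab}{4\pi}{\sum}'\frac{(-1)^m\,\varepsilon(ma,nb)}{m^2a^2+v^2n^2b^2}, \tag{12}$$

$$F_0=\frac{ab}2f+af_s+\frac12\log\frac{2\eta}{\vartheta_4}+\frac12\log\big(1+e^{-4aK_2}\big). \tag{13}$$

Here $f=-\log2-\ell(0,0)/2$ is the bulk free energy per site. The last term of (13) is invisible in the asymptotic expansion.

## III. Summation of the asymptotic expansion

### A. Calculation of (8)

Let $v=\cot\delta$ with $0<\delta<\pi/2$. For $|\lambda|<1$ put

$$\gamma=2\operatorname{artanh}(\lambda e^{-i\delta})+2\operatorname{artanh}(\lambda e^{i\delta}),\qquad -i\theta=2\operatorname{artanh}(\lambda e^{-i\delta})-2\operatorname{artanh}(\lambda e^{i\delta}). \tag{14}$$

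With $Q=1-2\lambda^2\cos2\delta+\lambda^4$ one has $\sinh(\gamma/2)=2\lambda Q^{-1/2}\cos\delta$ and $\sin(\theta/2)=2\lambda Q^{-1/2}\sin\delta$. Thus (14) parametrizes the dispersion relation, and $0\le\lambda\le1$ corresponds to $0\le\theta\le\pi$.

Let $x,y\ge0$, not both zero. The integrand in (8) is $e^{-S}$, where

$$S=y\gamma-ix\theta=2(y+x)\operatorname{artanh}(\lambda e^{-i\delta})+2(y-x)\operatorname{artanh}(\lambda e^{i\delta}). \tag{15}$$

Differentiation gives $d\theta/d\lambda=4\sin\delta\,(1+\lambda^2)/Q$ and $dS/d\lambda=4re^{-i\psi}\sin\delta\,(1-\lambda^2e^{2i\psi})/Q$. Hence

$$\frac{d\theta}{dS}=\frac{vyH+ix}{r^2},\qquad H=\frac{1+\lambda^2e^{2i\psi}}{1-\lambda^2e^{2i\psi}}. \tag{16}$$

The interchange $(x,K_1)\leftrightarrow(y,K_2)$, accompanied by $\lambda\to i\bar\lambda$, conjugates $S$ and $H$. It leaves $\ell$ and $v/r^2$ unchanged. It will be called *the symmetry*.

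The map $S$ is injective on the unit disc. Indeed, $W=\operatorname{artanh}(\lambda e^{-i\delta})$ ranges over a strip, which is convex, and

$$\frac{dS}{dW}=2(y+x)+2(y-x)\,e^{2i\delta}\,\frac{1-\lambda^2e^{-2i\delta}}{1-\lambda^2e^{2i\delta}}.$$

The factor multiplying $2(y-x)$ is a Möbius function of $\lambda^2$ that maps the disc onto the upper half plane. If $x\ne y$, then $\operatorname{Im}dS/dW$ has a fixed sign, and integration along segments in the $W$ plane shows injectivity. If $x=y$, then $S=4xW$.

The image is found from the boundary values. The points $\pm e^{\pm i\delta}$ divide the unit circle into four arcs. On the arcs through $1,i,-1,-i$, the values of $\operatorname{Im}S$ are $-\pi x,\pi y,\pi x,-\pi y$. For $x\neq y$, $\operatorname{Re}S$ is infinite at the ends of the arcs and is monotone along them except at $\lambda=\pm e^{-i\psi}$. Put

$$A=S(e^{-i\psi})=R-i\pi\min(x,y). \tag{17}$$

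The image $\Omega$ is then the strip $|\operatorname{Im}t|<\pi\max(x,y)$, cut along the half lines $\pm\big(A+\operatorname{sgn}(y-x)[0,\infty)\big)$. There are no cuts if $x=y$.

On the arc through $-i$ one has $\gamma=2u-i\pi$ and $\theta=-2i\operatorname{arsinh}(\sinh2K_2\cosh u)$, with $u$ real. Therefore

$$-R=2\min_u\big[x\operatorname{arsinh}(\sinh2K_2\cosh u)-yu\big]\qquad(x>y>0), \tag{18}$$

and the minimum is attained at some $u>0$.

From now on $H=H_{x,y}(t)$ is regarded as a function of $t=S\in\Omega$. It is even and has positive real part, and $H(0)=1$. We show that for integers $x,y$

$$1+\varepsilon(x,y)=\int_0^\infty e^{-t}\operatorname{Re}H_{x,y}(t+i0)\,dt. \tag{19}$$

Suppose first that $x,y\ge1$. Prolong the path $0\le\lambda\le1$ in (8) along the unit circle to $e^{i\delta}$. On the added arc $\operatorname{Im}S=-\pi x$ and $\operatorname{Re}\theta=\pi$. Since $x$ is an integer, $e^{-S}d\theta$ is imaginary there, and the real part in (8) is unchanged.

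The form $e^{-S}d\theta$ is holomorphic in the disc and on this closed arc, because the zero of $e^{-S}$ at $e^{i\delta}$ cancels the simple pole of $d\theta$. A half neighborhood of $e^{i\delta}$ is mapped onto the right end of the channel $-\pi x<\operatorname{Im}t<\pi y$. The preimage of the positive real axis therefore also runs from $0$ to $e^{i\delta}$. Moving the path there and using (16) gives (19).

If $x=0$, the original path is already $0\le t\le4K_1y$. By (16) and the symmetry,

$$H_{0,y}(t)=g_1(t/y),\qquad H_{x,0}(t)=g_2(t/x),\qquad g_l(u)=\frac{\cosh(u/2)}{\sqrt{1-\sinh^2(u/2)/\sinh^22K_l}}. \tag{20}$$

For $u>4K_l$ the boundary values of $g_l$ are imaginary. Hence (19) holds on the axes as well.

### B. The free energy of the finite lattice

Let $G_{x,y}(t)=\frac12\big(H_{x,y}(t)+\overline{H_{x,y}(\bar t)}\big)$, and define

$$\begin{aligned}\Phi(t)={}&\frac a{2\pi vb}\sum_{n\ge1}\frac{g_1(t/nb)-1}{n^2}+\frac{vb}{2\pi a}\sum_{m\ge1}(-1)^m\frac{g_2(t/ma)-1}{m^2}\\&+\frac{vab}\pi\sum_{m,n\ge1}(-1)^m\frac{G_{ma,nb}(t)-1}{m^2a^2+v^2n^2b^2}.\end{aligned} \tag{21}$$

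Two estimates control this sum. First, $|S'(0)|=4r\sin\delta$, so by Koebe's quarter theorem $\Omega$ contains the disc $|t|<r\sin\delta$. Schwarz's lemma gives $|\lambda|\le|t|/(r\sin\delta)$ there. On any bounded set, all but finitely many terms of (21) are therefore holomorphic and $O(r^{-4})$. It follows that $\Phi$ is holomorphic in the strip $|\operatorname{Im}t|<\pi\min(a,b)$, cut along the real axis for $|t|\ge A_0$, where

$$A_0=\min(A_1,A_2),\qquad A_1=4K_1b,\qquad A_2=4K_2a.$$

Second, if $h=\min(x,y)\ge1$, then $\Omega$ contains the strip $|\operatorname{Im}t|<\pi h$. Schwarz's lemma now gives $|\lambda|\le|\tanh(t/4h)|$. For real $t$ this implies

$$|H_{x,y}(t)-1|\le2\sinh^2\frac t{4h},\qquad\int_0^\infty e^{-t}|H_{x,y}(t)-1|\,dt\le\frac1{4h^2-1}. \tag{22}$$

On the axes the corresponding integral is $O(r^{-2})$. This is because $g_l-1$ is $O(u^2)$ at the origin, has an integrable singularity at $4K_l$, and is bounded at infinity. Since $\sum_{m,n\ge1}(m^2+n^2)^{-1}\min(m,n)^{-2}$ converges, (21) may be integrated term by term against $e^{-t}$ on either side of the cut. Inserting (19) in (12), one obtains the main result: *for all $\mathcal M,\mathcal N\ge1$ and all critical couplings,*

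$$F=F_0+\frac12\int_0^\infty e^{-t}\big[\Phi(t+i0)+\Phi(t-i0)\big]\,dt. \tag{23}$$

It remains to identify $\Phi$. Replacing $(a,b)$ by $(La,Lb)$ replaces $\Phi(t)$ by $\Phi(t/L)$. By Watson's lemma, (23) has an asymptotic expansion of the form (1) as $L\to\infty$. The coefficients of such an expansion are unique, so

$$\Phi(t)=\sum_{p=1}^\infty F_p\frac{t^{2p}}{(2p)!}. \tag{24}$$

Thus $\Phi$ is the Borel transform of the series in (1). The integral in (23) is the mean of its two lateral Borel sums, which is what is meant here by the median sum.

For example, $H''(0)=(1+v^2)e^{4i\psi}/4r^2$ gives the Kronecker series

$$F_1=\frac{v(1+v^2)ab}{16\pi}{\sum}'\frac{(-1)^m}{(vnb+ima)^4}.$$

### C. The free energy in the limit $\mathcal N\to\infty$

Divide (23) by $a$ and let $a\to\infty$. By (22) and dominated convergence, only the first sum in (21) survives. The conformal term of (13) contributes $\pi/12vb$, which cancels the constant subtracted in that sum. Hence

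$$\begin{aligned}\lim_{\mathcal N\to\infty}\frac F{2\mathcal N}-\frac b2f-f_s&=-\frac1{2\pi v}\int_0^{4K_1}g_1(u)\log\big(1-e^{-bu}\big)\,du\\&\sim\sum_{p=0}^\infty\frac{\zeta(2p+2)\,g_1^{(2p)}(0)}{2\pi v\,b^{2p+1}}.\end{aligned} \tag{25}$$

The term $p=0$ is the conformal term $\pi/[24v(\mathcal M+1)]$. The term $p=2$ contains $g_1^{(4)}(0)/v=(v^{-1}+10v^{-3}+9v^{-5})/16$. In the strip formula of [6] the coefficients 1 and 9 are interchanged, so that formula needs correction when $v\ne1$.

### D. The coefficients at large order

We first show that the terms of the double sum in (21) have no singularities in $|t|\le A_0$.

For $x,y>0$, the function $H_{x,y}$ continues holomorphically to the disc $|t|<|A|$. To see this, consider the vertical strip $|\operatorname{Re}t|<|R|$. Each cut either misses this strip or crosses it completely. The part of $\Omega$ in the strip that is connected to the origin is therefore a rectangle. On its horizontal sides $|\lambda|=1$ and $\lambda^2e^{2i\psi}\neq1$, so $H$ is continuous and imaginary there. Repeated reflection continues $H$ to the whole vertical strip. Together with the horizontal strip $|\operatorname{Im}t|<\pi\min(x,y)$, this covers the disc.

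Next,

$$|A|>\min(4K_2x,\,4K_1y)\qquad(x,y>0). \tag{26}$$

By the symmetry one may assume $K_2\le K_1$. Then $\kappa=2K_2\le\log(1+\sqrt2)$, so that $\kappa<\kappa\coth\kappa<\pi/2$. If $x\le y$, then $|A|\ge\pi x>2\kappa x$, as required.

For $x>y$, put $q(u)=(1+4u^2/\pi^2)^{1/2}$. For $u>0$,

$$\tanh u\ge\frac u{\sqrt{1+u^2}}>\frac u{\sqrt{\pi^2/4+u^2}}=\frac\pi2q'(u).$$

Integrating, and using the concavity of $\log\sinh$, one finds

$$\log\cosh u>\frac\pi2(q-1)>(q-1)\kappa\coth\kappa\ge\log\frac{\sinh\kappa q}{\sinh\kappa}. \tag{27}$$

Thus $\operatorname{arsinh}(\sinh\kappa\cosh u)>\kappa q(u)$. At the minimizing $u$ in (18), the Cauchy–Schwarz inequality now gives

$$2\kappa x\,q(u)<-R+2yu\le\sqrt{R^2+\pi^2y^2}\;q(u)=|A|\,q(u).$$

This proves (26).

It follows that $\Phi$, after removal of the first term of each single sum in (21), is holomorphic in a disc $|t|\le A'$ with $A'>A_0$. The singularities of $g_l$ nearest to the origin are $\pm4K_l$, and

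$$g_l(u)\sim\Big(\frac{\sinh4K_l}{8K_l}\Big)^{1/2}\Big(1-\frac u{4K_l}\Big)^{-1/2}\qquad(u\to4K_l).$$

Darboux's theorem therefore gives, as $p\to\infty$,

$$\frac{F_p}{(2p)!}=\frac{c_1\big(1+O(1/p)\big)}{\sqrt p\,A_1^{2p}}-\frac{c_2\big(1+O(1/p)\big)}{\sqrt p\,A_2^{2p}}+O\big(A'^{-2p}\big), \tag{28}$$

where

$$c_1=\frac a{2\pi vb}\Big(\frac{\sinh4K_1}{4\pi K_1}\Big)^{1/2},\qquad c_2=\frac{vb}{2\pi a}\Big(\frac{\sinh4K_2}{4\pi K_2}\Big)^{1/2}. \tag{29}$$

The two leading terms can cancel only if $A_1=A_2$. In that case

$$\Big(\frac{c_1}{c_2}\Big)^2=\frac{K_1^3\coth2K_1}{K_2^3\coth2K_2}.$$

Since $K^3\coth2K$ is strictly increasing, cancellation requires $K_1=K_2$ and $a=b$.

Consider this exceptional case, with $K_1=K_2=K=\frac12\log(1+\sqrt2)$. All odd terms in the two single sums of (21) cancel. The even terms are holomorphic for $|t|<8Ka$, and $8K>\pi$.

In the double sum, $|A|>\pi a$ unless $m=n=1$. This is clear when $m,n\ge2$. When $m\neq n$, (18) and the symmetry give $R\ne0$, because $\operatorname{arsinh}\cosh u>|u|$.

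For $m=n=1$, (15) and (16) give $G_{a,a}(t)=1/\cosh(t/2a)$. Its poles at $\pm i\pi a$ are thus the nearest singularities of $\Phi$, and

$$F_p\sim(-1)^{p+1}\frac2{\pi^2}\frac{(2p)!}{(\pi a)^{2p}}\qquad(K_1=K_2,\ \mathcal N=\mathcal M+1). \tag{30}$$

By (28) and (30), *the series (1) diverges for every aspect ratio and anisotropy.* It is never Borel summable in the ordinary sense, since $\Phi$ has a branch point on the positive axis. This point is $A_0$ in general and $2A_0$ in the exceptional case.

The contributions to $F_p$ from the first and second sums in (21) are the strip and cylinder coefficients, $F_p^{\rm str}$ and $F_p^{\rm cyl}$. The ratios studied in [8] are $F_p/F_p^{\rm str}$ and $F_p/F_p^{\rm cyl}$. With $\rho=(\mathcal M+1)/2\mathcal N$ and $\rho_c=K_2/2K_1$, (28) gives

$$\frac{F_p}{F_p^{\rm str}}\to1\quad(\rho<\rho_c),\qquad\frac{F_p}{F_p^{\rm cyl}}\to1\quad(\rho>\rho_c),\qquad\frac{F_p}{F_p^{\rm str}}\to1-\frac{c_2}{c_1}\quad(\rho=\rho_c). \tag{31}$$

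The last limit vanishes only for the isotropic lattice, where $\rho_c=1/2$. By (30), both ratios then alternate in sign and decay as $\sqrt p\,(4K/\pi)^{2p}$. This proves the behavior observed in [8].

### E. The free energy for large $\mathcal N$

Fix the couplings and the aspect ratio. Let $B$ be the radius of convergence of (24). Thus $B=\min\big(8K_1(\mathcal M+1),\,8K_2\mathcal N\big)$, except that $B=2\pi\mathcal N$ in the exceptional case. Choose the integer $p_*$ with $B\le2p_*<B+2$. Then

$$F=F_0+\sum_{1\le p<p_*}F_p+O\big(B^{3/2}e^{-B}\big). \tag{32}$$

To prove this, put $\phi(u)=\operatorname{Re}\Phi(Bu+i0)$. This function does not depend on the size of the lattice. By (28) and (30), its Taylor coefficients $\phi_p=F_pB^{2p}/(2p)!$ are bounded. By (23), the error in (32) is

$$B\int_0^\infty e^{-Bu}\Big(\phi(u)-\sum_{1\le p<p_*}\phi_pu^{2p}\Big)du.$$

For $u\le1-1/B$ the bracket is $O\big(u^{2p_*}/(1-u)\big)$, and $e^{-Bu}u^{2p_*}\le e^{-B}$. This range contributes $O(Be^{-B}\log B)$.

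On the remaining range $\phi$ contributes $O(Be^{-B})$, because its Laplace integral converges absolutely for the smallest lattice of the given shape. Each of the $O(B)$ monomials contributes $O\big(e^{-B}+(2p_*)!/B^{2p_*}\big)=O(B^{1/2}e^{-B})$. This proves (32).

The exponent is sharp. One has $(2p)!/(\sqrt p\,B^{2p})\ge(2p/eB)^{2p}\ge e^{-B}$ for all $p\geq1$. Hence $|F_p|\ge ce^{-B}$ for $p\ge p_0$, with $c>0$ and $p_0$ independent of the size. Of any two consecutive partial sums beyond $p_0$, at least one has an error of $ce^{-B}/2$ or more.

## IV. Other lattices

Consider a critical ferromagnet on a planar, locally finite, doubly periodic graph whose faces are discs. Let $P(z,w)$ now be the Kac–Ward determinant of a fundamental domain.

The following is shown in [15]. The Laurent polynomial $P$ is real and satisfies $P(z,w)=P(1/z,1/w)$. Its Newton polygon has positive area, and it defines a possibly singular Harnack curve. On $|z|=|w|=1$ it is positive, except for a zero at $(1,1)$. On a torus of $a\times b$ fundamental domains,

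$$Z=\frac{C^{ab}}2\sum_{(\alpha,\beta)}e^{D_{\alpha\beta}/2},\qquad D_{\alpha\beta}=\sum_{j=1}^a\sum_{k=1}^b\log P\big(e^{2\pi i(j+\alpha)/a},e^{2\pi i(k+\beta)/b}\big). \tag{33}$$

Here $(\alpha,\beta)=(\frac12,0),(0,\frac12),(\frac12,\frac12)$, and $C=2^{|V|}\prod_e\cosh K_e$ refers to one fundamental domain.

Three properties of Harnack curves will be used [16–18].

*(a)* The only singularities are isolated real nodes. In particular, $(1,1)$ is such a node.

*(b)* The real locus divides the normalized compact curve into two conjugate planar domains. The boundary of either half $\mathcal C$ consists of compact ovals and one outer oval. The outer oval carries all zeros and poles of $z$ and $w$, in the cyclic order of the sides of the Newton polygon. These points divide it into arcs.

*(c)* The map $(\log|z|,\log|w|)$ sends $\mathcal C$ diffeomorphically onto the interior of the amoeba. Each component of the complement of the amoeba is convex, and is bounded by the image of one compact oval or one arc.

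By (c), $\tau=d\log w/d\log z$ is never real in $\mathcal C$. Choose the half with $\operatorname{Im}\tau>0$. Let $o\in\mathcal C$ be the point over $(1,1)$, and put $\tau_0=\tau(o)$.

Since $z$ and $w$ have constant sign on each compact oval, their logarithms are single valued in $\mathcal C$. Normalize them to vanish at $o$. For integers $(x,y)\neq(0,0)$ put

$$S=-x\log z-y\log w,\qquad r=|x+y\tau_0|.$$

### A. The map $S$

On each compact oval and each arc, $\operatorname{Im}S$ is a constant multiple of $\pi$. At a zero or pole, the orders of $z$ and $w$ form an inward normal to the corresponding side of the Newton polygon. By (b), the zeros of $z^xw^y$ are therefore consecutive on the outer oval, and so are its poles. Thus $\operatorname{Im}S$ is a step function there which rises once and falls once.

By the argument principle, a value $t$ off the horizontal lines that contain boundary values is taken exactly once if $\operatorname{Im}t$ lies between the extremes of this step function. Otherwise it is not taken. Since $S$ is an open map, it is injective. Since $S(o)=0$, the extremes have opposite signs, and the image contains $0<|\operatorname{Im}t|<\pi$.

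By the inversion symmetry of $P$, $\log w$ is an odd function of $\xi=\log z$ near $o$. Hence $S=-(x+y\tau_0)\xi+O(r\xi^3)$. The image of a fixed small neighborhood of $o$ therefore contains a disc $|t|<cr$, with $c>0$ independent of $(x,y)$.

On no oval or arc can $\log z$ and $\log w$ both be real. Otherwise $(x,y)$ could be chosen so nearly orthogonal to $(\log z,\log w)$ at a point of it that $S$ would take values in that disc a second time. Consequently the image contains the whole strip $|\operatorname{Im}t|<\pi$, unless $(x,y)$ lies on one of finitely many lines through the origin.

### B. The Fourier coefficients

Define $\ell$ by (7), with $z=e^{i\theta}$ and $w=e^{i\varphi}$. We show that

$$\ell(x,y)=-\frac1\pi\int_0^\infty e^{-t}\,\frac{\operatorname{Im}\tau}{|x+y\tau|^2}\,dt, \tag{34}$$

where $\tau$ is evaluated at $S=t+i0$ or, with the same result, at $S=t-i0$.

Both sides are invariant under a change of basis in $SL_2(\mathbf Z)$, so one may take $x=0$ and $y>0$. Factorizing $P$ as a polynomial in $w$ and using complex conjugation gives

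$$\ell(0,y)=-\frac1{\pi y}\operatorname{Re}\int_\Gamma w^y\,d\theta.$$

Here $\Gamma$ is the part of $\mathcal C$ with $|z|=1$ and $|w|<1$, oriented by increasing $\theta$. Because $\operatorname{Im}\tau>0$, this is the direction of decreasing $|w|$.

The form $w^yd\theta$ is imaginary on the real locus. Hence $U=\operatorname{Re}\int_ow^yd\theta$ is single valued in $\mathcal C$, and is constant on each compact oval and each arc. The form is holomorphic at the zeros of $w$, which are consecutive. So $U$ has one value $U_\infty$ at all these zeros and on all arcs adjacent to them.

By (c), $\Gamma$ corresponds to the part of a downward half line that lies in the amoeba. When this half line crosses a component of the complement, it enters and leaves at equal values of $U$. It finally either follows a tentacle to a zero of $w$ or stays in an unbounded component. In the latter case, by convexity, the arc bounding that component ends at a zero of $w$. The contributions of the pieces of $\Gamma$ therefore add up to $U_\infty$.

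The path $S=t\pm i0$, $t\ge0$, also leads from $o$ to a zero of $w$. It meets no pole of $d\theta$ on the way, because such a pole with $S$ finite lies where $\operatorname{Im}S$ is extremal. The integral along this path thus converges absolutely and has real part $U_\infty$. Since $d\theta/dS=i/(y\tau)$, (34) follows.

### C. The determinants

Let $H_{x,y}$ be the Möbius function of $\tau$ that maps the upper half plane onto the right half plane, $\tau_0$ to $1$, and $-x/y$ to $\infty$. Regard it as a function of $t=S$. Then

$$\frac{\operatorname{Im}\tau}{|x+y\tau|^2}=\frac{\operatorname{Im}\tau_0}{r^2}\operatorname{Re}H_{x,y}.$$

The function $(H-1)/(H+1)$ is bounded by 1 and vanishes to second order at $t=0$. Schwarz's lemma therefore gives $H-1=O(|t|^2/r^2)$ for $|t|<cr/2$.

Off the finitely many exceptional lines, it also gives $|H-1|\le2\sinh^2(t/4)$ for all real $t$. On each exceptional line $H_{kx,ky}(t)=H_{x,y}(t/k)$, and the Laplace integral converges absolutely for the primitive vector. In both cases the range $t>cr/2$ contributes an exponentially small amount, and

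$$\int_0^\infty e^{-t}|H_{x,y}(t\pm i0)-1|\,dt=O(r^{-2}).$$

Define $G_{x,y}$ as in section III B, and put

$$\Psi(t)=\frac{ab\operatorname{Im}\tau_0}\pi{\sum}'(-1)^{2\alpha m+2\beta n}\,\frac{G_{ma,nb}(t)-1}{|ma+nb\tau_0|^2}.$$

This function is holomorphic near the origin and for $0<|\operatorname{Im}t|<\pi$. It may be integrated term by term on either side of the real axis.

The function $\log P$ is integrable, and is continuous at the points sampled in (33). Hence $D_{\alpha\beta}$ is the limit, as $\epsilon\to0$, of

$$ab\sum_{m,n}(-1)^{2\alpha m+2\beta n}\,\ell(ma,nb)\,e^{-\epsilon|ma+nb\tau_0|^2}.$$

Insert (34) and split $\operatorname{Re}H$ as $1+(\operatorname{Re}H-1)$. The first part is summed by Kronecker's second limit formula [19], and the second converges absolutely. One obtains, *for all $a,b\ge1$,*

$$D_{\alpha\beta}=ab\,\ell(0,0)+2\log\left|\frac{\vartheta(b\tau_0/a)}{\eta(b\tau_0/a)}\right|-\frac12\int_0^\infty e^{-t}\big[\Psi(t+i0)+\Psi(t-i0)\big]\,dt. \tag{35}$$

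Here $\vartheta=\vartheta_4,\vartheta_2,\vartheta_3$ for $(\alpha,\beta)=(\frac12,0),(0,\frac12),(\frac12,\frac12)$, respectively.

The first two terms of (35) are the known bulk and conformal terms [20]. By the scaling argument that led to (24), $-\Psi$ is the Borel transform of all the remaining finite-size corrections. Each determinant in (33) is therefore exactly the median sum of its asymptotic expansion, with no additional term.
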